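\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}

\title{\bf\Large Greedy partition for $r$-wise $t$-intersecting families\\ through the critical bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge3$ and $p_*=\frac{r-1}{r}$. The biased form of Frankl's conjecture says that the largest $\mu_p$-measure of an $r$-wise $t$-intersecting family on $[n]$ is attained by one of the families $\F_i=\{A:|[t+ri]\setminus A|\le i\}$. As $p$ approaches the critical bias $p_*$, the predicted index $i$ is unbounded. We prove the conjecture for $t\ge t_0(r,\varepsilon)$, simultaneously for all $p\in[\varepsilon,1)$ and all $n\equiv t\pmod r$. For $p<p_*$ and large $n$ the congruence is not needed. For $p\ge p_*$ it is enough that $t\ge2r$. This gives an $r$-wise Katona theorem and shows that the supremum of the measure at $p_*$ is exactly $\frac12$. At the other extreme, when $r\ge6t$, a $t$-star is optimal for every product measure with $p_{t+1}\le p_*$. The proofs replace the random partition of the coordinates by a greedy one, guided by real-valued radii.
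\end{abstract}

\section{Introduction}

For $\mathbf p\in(0,1)^n$, let $\mu_{\mathbf p}$ be the law of a random subset of $[n]$ that contains each $j$ independently with probability $p_j$. We write $\mu_p$ when all $p_j$ equal $p$. A family $\A\subseteq2^{[n]}$ is \textit{$r$-wise $t$-intersecting} if any $r$ of its members, not necessarily distinct, share at least $t$ elements. The basic examples are the \textit{Frankl families}
$$
\F_i=\{A\subseteq[n]:|[t+ri]\setminus A|\le i\},\qquad 0\le i\le\frac{n-t}{r}.
$$
The family $\F_0$ is a \textit{$t$-star}. Throughout, $r\ge3$ and $p_*=\frac{r-1}{r}$.

Frankl \cite{F79} conjectured that one of the $\F_i$ has the largest size among all $r$-wise $t$-intersecting families. The biased form of the conjecture, studied by Frankl and Tokushige \cite{FT03,T07}, asks for
\begin{equation}\label{conj}
\mu_p(\A)\le\max_{0\le i\le(n-t)/r}\mu_p(\F_i).
\end{equation}
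For pairwise intersections, \eqref{conj} is the weighted version \cite{Fi17} of the theorems of Katona \cite{K64} and of Ahlswede and Khachatrian \cite{AK97}. For $r\ge3$ and $p=\frac12$, Frankl \cite{F79,F91,F19} proved it in ranges that contain finitely many $t$ for each $r$. Tokushige \cite{T23} found the exact range of $p$ in which the $t$-star is optimal when $r=3$ and $t\ge15$. Frankl and Wang \cite{FW25,FW26} obtained related results for uniform families.

The bias $p_*$ is critical: $\mu_p(\F_i)$ tends to $0$, $\frac12$ or $1$ as $i\to\infty$, according as $p<p_*$, $p=p_*$ or $p>p_*$. For $t=1$, Frankl and Tokushige \cite{FT03} proved \eqref{conj} for all $p\le p_*$. Wu and Feng, confirming a conjecture of Tokushige \cite{T22}, extended this to product measures with a few supercritical coordinates.

\begin{theorem}[Wu and Feng \cite{WF26}]\label{WF}
If $1>p_1\ge\cdots\ge p_n>0$ and $p_{r+1}<p_*$, then every $r$-wise $1$-intersecting family has $\mu_{\mathbf p}$-measure at most $p_1$.
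\end{theorem}

To our knowledge, no exact result was available near $p_*$ for $r\ge3$ and $t\ge2$. Our main theorem proves \eqref{conj} below, at and above the critical bias, under a lower bound on $t$ that does not grow as $p\to p_*$.

\begin{theorem}\label{main}
For every $r\ge3$ and $\varepsilon>0$ there are $t_0$ and $C_0$ with the following property. Let $n\ge t\ge t_0$ and $\varepsilon\le p<1$, and suppose that $n\equiv t\pmod r$ or $(p_*-p)n\ge C_0t$. Then every $r$-wise $t$-intersecting family $\A\subseteq2^{[n]}$ satisfies \eqref{conj}.
\end{theorem}

For $p<p_*$ and large $n$, the proof finds an optimal $\F_i$ with $t+ri$ of order $t/(p_*-p)$. Thus, for each fixed large $t$, infinitely many Frankl families occur as optima. From $p_*$ onwards we have an explicit statement, an $r$-wise analogue of Katona's theorem.

\begin{theorem}\label{katona}
Let $t\ge2r$, and let $\A\subseteq2^{[n]}$ be $r$-wise $t$-intersecting.
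\begin{enumerate}
\item[(i)] If $n=t+ri$ and $p\ge p_*$, then $\mu_p(\A)\le\mu_p(\F_i)$.
\item[(ii)] If $n$ is arbitrary and all $p_j\le p_*$, then $\mu_{\mathbf p}(\A)\le\frac12$. The constant $\frac12$ is best possible for every such $r$ and $t$.
\end{enumerate}
\end{theorem}

A lower bound on $t$ that is linear in $r$ is necessary here, since the $t$-star has measure $p_*^t>\frac12$ for $t\le(r-1)\log2$. When $t$ is a small fraction of $r$, the same method shows that the star remains optimal up to the critical bias.

\begin{theorem}\label{star}
Let $t\ge2$, $r\ge6t$, $n>t$ and $1>p_1\ge\cdots\ge p_n>0$. If $p_{t+1}\le p_*$, then every $r$-wise $t$-intersecting family $\A\subseteq2^{[n]}$ satisfies $\mu_{\mathbf p}(\A)\le p_1\cdots p_t$.
\end{theorem}

We do not prove \eqref{conj} for all parameters, and we do not classify the extremal families. The congruence in Theorem \ref{main} marks a real change in the problem. Let $n=t+rk-1$, and let $\mathcal G$ be a $k$-uniform family with no $r$ pairwise disjoint members. The complements of the members of $\mathcal G$ and of all sets of size less than $k$ form an $r$-wise $t$-intersecting family. For it, \eqref{conj} with $p\to1$ gives $|\mathcal G|\le\binom nk-\binom{n-r+1}{k}$. This is an instance of the Erd\H os matching conjecture; see \cite{CSW26} for its status.

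The obstacle at $p_*$ is that averaging over a random partition of the coordinates, as in \cite{CLL26,WF26}, gives only the bound $p_*$, whatever $t$ is. We build the partition adaptively instead. Each of the $r$ parts carries a real number, the radius of an interpolated Hamming ball with the same conditional measure, and each coordinate goes to the part whose radius suffers least. This proves Theorem \ref{katona}. For Theorem \ref{main}, we show that a counterexample would force all radii to move in almost integral steps, and we recover the exact bound from this integrality.

Several ideas come from earlier work. Replacing a section by a model set of equal measure is Ehrhard's symmetrization \cite{E83}. The greedy rule is a discrete counterpart of Borell's maximum principle for Ehrhard's inequality \cite{B03}; see also \cite{vH18}. Absorbing coordinates into a symmetric block recalls the pushing--pulling method \cite{AK99}. None of these results is used in the proofs.

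Section \ref{se2} contains the analytic tools. Section \ref{se3} introduces the greedy partition and proves Theorem \ref{katona}. Theorems \ref{main} and \ref{star} are proved in Sections \ref{se4} and \ref{se5}.

\section{Basic tools}\label{se2}

Put $q=1-p$. The \textit{holes} of $A\subseteq[n]$ are the elements of $[n]\setminus A$. Given $\A$, call $H\subseteq[n]$ \textit{admissible} if $[n]\setminus H\in\A$. Taking the upset and shifting preserve the $r$-wise $t$-intersecting property, and they do not decrease $\mu_{\mathbf p}$ when $p_1\ge\cdots\ge p_n$ (see \cite{F87}). We therefore always assume that $\A$ is nonempty, increasing and shifted. This has two consequences.
\begin{enumerate}
\item[(H1)] An admissible set stays admissible when an element is deleted, or is replaced by a larger element not in the set.
\item[(H2)] The union of $r$ admissible sets has at most $n-t$ elements.
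\end{enumerate}

For an integer $\ell\ge1$ and real $-1<x<\ell$, put $a=x+1$, $b=\ell-x$ and
$$
V_\ell(x)=\frac{\Gamma(\ell+1)}{\Gamma(a)\Gamma(b)}\int_q^1u^{a-1}(1-u)^{b-1}\,du .
$$
The values $V_\ell(-1)=0$ and $V_\ell(\ell)=1$ extend $V_\ell$ continuously. For integer $x$, the value $V_\ell(x)$ is the $\mu_p$-probability of at most $x$ holes in $[\ell]$. In particular, $\mu_p(\F_i)=V_{t+ri}(i)$. Write $v_\ell=V_\ell'$ and $\psi=\Gamma'/\Gamma$. We use the standard bounds $\log(u-1)\le\psi(u)\le\log u$ for $u>1$.

\begin{lemma}[Interpolated balls]\label{lem:V}
\begin{enumerate}
\item[(i)] We have $V_{\ell+1}(x)=pV_\ell(x)+qV_\ell(x-1)$ for $0\le x\le\ell$, and $V_{\ell+1}(x)\ge p+qV_\ell(x-1)$ for $\ell\le x\le\ell+1$.
\item[(ii)] We have
$$
v_\ell(x)=\frac{\Gamma(\ell+1)q^ap^b}{\Gamma(a+1)\Gamma(b+1)}K(a,b),\qquad
K(a,b)=\int_0^\infty\!\!\int_0^\infty\frac{e^{-\xi-\zeta}\,d\xi\,d\zeta}{q(1-e^{-\xi/a})+p(1-e^{-\zeta/b})}.
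$$
In particular, $V_\ell$ is strictly increasing. Each partial derivative of $\log K$ of positive order in the variables $(\log a,\log b)$ is bounded by a constant depending only on the order.
\item[(iii)] For $-1<x<\ell$,
$$
\psi(\ell-x)-\psi(x+2)\le(\log v_\ell)'(x)-\log\frac qp\le\psi(\ell-x+1)-\psi(x+1).
$$
Consequently, $v_\ell(x-1)/v_\ell(x)$ is nondecreasing on $(0,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B(x)=\frac{\Gamma(\ell+1)}{\Gamma(x+1)\Gamma(\ell-x+1)}q^xp^{\ell-x}$. Integration by parts gives $V_{\ell+1}(x)=V_\ell(x-1)+pB(x)$ for $0<x<\ell+1$, and $V_\ell(x)=V_\ell(x-1)+B(x)$ for $0<x<\ell$. The identity follows. If $\ell\le x<\ell+1$, then $(1-u)^{\ell-x}\le p^{\ell-x}$ for $u\le q$. Hence $1-V_\ell(x-1)\le B(x)$, which gives the inequality.

(ii) For $0<h<b$, let $(U,W-U,1-W)$ have the Dirichlet law with parameters $(a,h,b-h)$. Then $U$ and $W$ have the beta laws with parameters $(a,b)$ and $(a+h,b-h)$, so
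$$
V_\ell(x+h)-V_\ell(x)=\mathbb P(U\le q<W)
=\frac{\Gamma(\ell+1)}{\Gamma(a)\Gamma(h)\Gamma(b-h)}\int_0^q\!\!\int_q^1\frac{u^{a-1}(1-w)^{b-h-1}}{(w-u)^{1-h}}\,dw\,du .
$$
Divide by $h$, let $h\to0$, and substitute $u=qe^{-\xi/a}$ and $1-w=pe^{-\zeta/b}$. This gives the formula.

Let $Q$ be the denominator in $K$. Since $|(z\frac{d}{dz})^k(1-e^{-z})|\le C_k(1-e^{-z})$ for $z>0$, every derivative of $Q$ in $(\log a,\log b)$ is $O(Q)$. Therefore every derivative of $1/Q$ is $O(1/Q)$, and every derivative of $K$ is $O(K)$.

(iii) As a function of $a$, the quantity $Q$ decreases and $aQ$ increases. Thus $0\le\partial_a\log K\le1/a$, and likewise $0\le\partial_b\log K\le1/b$. The two bounds follow from (ii) and $\psi(u+1)=\psi(u)+1/u$. The lower bound at $x-1$ equals the upper bound at $x$, which proves the last claim.
\end{proof}

The \textit{odds} of $y\in(0,1)$ are $y/(1-y)$. For $0\le s\le1$, let $\phi_s(y)\in(0,1)$ be the number with odds
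$$
\Big(\frac qp\Big)^{1-s}\Big(\frac{y}{1-y}\Big)^{s},\qquad\text{and put}\qquad\Phi(y)=\int_0^1\phi_s(y)\,ds .
$$
Then $\phi_s(y)$ is nondecreasing in $y$, and it moves monotonically from $q$ to $y$ as $s$ goes from $0$ to $1$.

\begin{lemma}[Odds inequalities]\label{lem:odds}
Let $y_1,\ldots,y_r\in(0,1)$ have mean $\bar y$ and odds $o_1,\ldots,o_r$.
\begin{enumerate}
\item[(i)] If $\bar y\le\min\{q,\frac1r\}$, then $\sum_j\phi_s(y_j)\le r\phi_s(\bar y)$ for $0\le s\le1$.
\item[(ii)] If $(o_1\cdots o_r)^{1/r}\ge\frac1{r-1}$, then $\sum_jy_j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any number of variables, expansion gives
\begin{equation}\label{posy}
\Big(\sum_jy_j-1\Big)\prod_j(1+o_j)=-1+\sum_{|J|\ge2}(|J|-1)\prod_{j\in J}o_j .
\end{equation}
The right side is a symmetric, increasing, convex function of the variables $\log o_j$. With $r$ variables it vanishes when all $o_j=\frac1{r-1}$. This proves (ii).

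It also shows that $\sum_jy_j\le1$ defines a convex set in the variables $\log o_j$. The same holds for $\sum_jy_j\le\sigma$ with $\sigma<1$, as we see by adding a variable fixed at $1-\sigma$. Take $\sigma=r\bar y$, and let $z_j$ have odds $(\frac{\bar y}{1-\bar y})^{1-s}o_j^s$. Convexity gives $\sum_jz_j\le r\bar y$. Now $\phi_s(y_j)=g(z_j)$ and $\phi_s(\bar y)=g(\bar y)$, where
$$
g(z)=\frac{\lambda z}{1+(\lambda-1)z},\qquad\lambda=\Big(\frac{q(1-\bar y)}{p\bar y}\Big)^{1-s}\ge1 .
$$
Since $g$ is increasing and concave, (i) follows.
\end{proof}

\section{The greedy partition}\label{se3}

Let $1\le\ell\le n$ and $Z\subseteq[n]\setminus[\ell]$. Let $\alpha_\ell(Z)$ be the probability that $Y\cup Z$ is admissible, where $Y$ contains each element of $[\ell]$ independently with probability $q$. The \textit{radius} of $Z$ at level $\ell$ is
$$
x_\ell(Z)=V_\ell^{-1}(\alpha_\ell(Z))\in[-1,\ell].
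$$
If $Z$ is admissible, then $\alpha_\ell(Z)\ge p^\ell$, so $x_\ell(Z)\ge0$. Otherwise $x_\ell(Z)=-1$. We write $Z+k$ for $Z\cup\{k\}$. Note that $\alpha_n(\emptyset)=\mu_p(\A)$ and
$$
\alpha_\ell(Z)=p\,\alpha_{\ell-1}(Z)+q\,\alpha_{\ell-1}(Z+\ell).
$$

\begin{lemma}\label{lem:lip}
\begin{enumerate}
\item[(i)] If $k>\ell$ and $k\notin Z$, then $x_\ell(Z)-1\le x_\ell(Z+k)\le x_\ell(Z)$.
\item[(ii)] If $\ell\ge2$, then $x_{\ell-1}(Z)\le x_\ell(Z)\le x_{\ell-1}(Z+\ell)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (i) follows from (H1). So does the lower bound when $\ell=1$, since the radii are then $-1$, $0$ or $1$.

Suppose that (i) holds at level $\ell-1$. Put $x^0=x_{\ell-1}(Z)$ and $x^1=x_{\ell-1}(Z+\ell)$, so that $x^0\le x^1+1$. If $x^0\ge0$, then Lemma \ref{lem:V}(i) gives $\alpha_\ell(Z)\ge pV_{\ell-1}(x^0)+qV_{\ell-1}(x^0-1)=V_\ell(x^0)$. The same lemma always gives
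$$
\alpha_\ell(Z)\le pV_{\ell-1}(\min\{x^1+1,\ell-1\})+qV_{\ell-1}(x^1)\le V_\ell(x^1+1).
$$
This proves (ii) at level $\ell$. By (ii) and (H1),
\begin{equation}\label{chain}
x_\ell(Z+k)\ge x_{\ell-1}(Z+k)\ge x_{\ell-1}(Z+\ell)\ge x_\ell(Z)-1,
\end{equation}
which is (i) at level $\ell$.
\end{proof}

For $0\le x\le\ell-1$ and $0\le\delta\le1$, define $\eta=\eta_\ell(x,\delta)$ by
\begin{equation}\label{defeta}
V_\ell(x)=pV_{\ell-1}(x-\eta)+qV_{\ell-1}(x-\eta-\delta).
\end{equation}
By Lemma \ref{lem:V}(i) there is a unique solution, and it lies in $[0,1-\delta]$. Implicit differentiation gives, for $0<s<1$,
\begin{equation}\label{ode}
-\partial_s\eta_\ell(x,s)=\frac{qv_{\ell-1}(x-\eta-s)}{pv_{\ell-1}(x-\eta)+qv_{\ell-1}(x-\eta-s)},\qquad\eta_\ell(x,1)=0 .
\end{equation}
Suppose that $y=(x+2)/\ell<1$. By Lemma \ref{lem:V}(iii), $(\log v_{\ell-1})'\ge\log\frac{q(1-y)}{py}$ on $(-1,x]$. So the fraction in \eqref{ode} is at most $\phi_s(y)$, and
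\begin{equation}\label{crude}
\eta_\ell(x,\delta)\le\int_\delta^1\phi_s\Big(\frac{x+2}{\ell}\Big)ds .
\end{equation}

A \textit{state} at level $\ell$ is a partition $(Z_1,\ldots,Z_r)$ of $[n]\setminus[\ell]$ into admissible, possibly empty, sets. By (H2), states exist only at levels $\ell\ge t$. The \textit{radii}, \textit{drops} and \textit{surplus} of a state are
$$
x_j=x_\ell(Z_j),\qquad\delta_j=x_{\ell-1}(Z_j)-x_{\ell-1}(Z_j+\ell)\in[0,1],\qquad S=\sum_jx_j-(\ell-t).
$$

Suppose that some radius is positive. A \textit{greedy step} adds $\ell$ to a part $Z_J$ whose drop $\delta=\delta_J$ is smallest. We can choose $J$ so that $Z_J+\ell$ is admissible. Indeed, $Z_j+\ell$ is admissible whenever $x_j>0$, by Lemma \ref{lem:lip}(ii), and $\delta_j=1$ whenever $Z_j+\ell$ is not admissible. The result is a state at level $\ell-1$. By Lemma \ref{lem:lip}(ii),
\begin{equation}\label{move}
x_J\text{ decreases by an amount in }[\delta,1],\text{ and every other }x_j\text{ by an amount in }[0,1-\delta].
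\end{equation}
Repeated greedy steps therefore end in a state with all radii zero. If all $x_j\le\ell-1$, then $x_{\ell-1}(Z_j)=x_j-\eta_\ell(x_j,\delta_j)$, so the new surplus is
\begin{equation}\label{newS}
S'=S+1-\delta-\sum_j\eta_\ell(x_j,\delta_j).
\end{equation}

\begin{prop}[Surplus bound]\label{prop:late}
Let $n_0\ge t\ge2r$ and $q\ge\frac1r$, and suppose that
$$
\beta=1-r\,\Phi\Big(\frac{n_0-t+2r}{rn_0}\Big)\ge0 .
$$
Then every state at a level $\ell\le n_0$ has $S\le0$. A greedy step from such a state increases $S$ by at least $\beta(1-\delta)$.
\end{prop}

\begin{proof}
Let $z_1,\ldots,z_r\ge0$ have sum at most $\ell-t$. The numbers $(z_j+2)/\ell$ have mean at most $y=\frac{n_0-t+2r}{rn_0}\le\frac1r\le q$. By \eqref{crude} and Lemma \ref{lem:odds}(i), and since $\phi_s(y)$ is nonincreasing in $s$,
\begin{equation}\label{sumeta}
\sum_j\eta_\ell(z_j,\delta)\le r\int_\delta^1\phi_s(y)\,ds\le(1-\beta)(1-\delta).
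\end{equation}

Suppose that some state has $S>0$, and take one of least level $\ell\le n_0$. Choose $0\le z_j\le x_j$ with sum $\ell-t$, and make a greedy step. Since $\delta\le\delta_j$, the number $x_j^0=x_{\ell-1}(Z_j)$ satisfies
$$
pV_{\ell-1}(x_j^0)+qV_{\ell-1}(x_j^0-\delta)\ge V_\ell(x_j)\ge V_\ell(z_j).
$$
Hence $x_j^0\ge z_j-\eta_\ell(z_j,\delta)$, with strict inequality for at least one $j$. By \eqref{sumeta}, the new radii have sum $\sum_jx_j^0-\delta>\ell-1-t$. This contradicts the choice of $\ell$.

Thus $S\le0$. The last claim follows from \eqref{newS} and \eqref{sumeta} with $z_j=x_j$, because $\eta_\ell$ decreases in its second variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{katona}]
(i) If $p=p_*$, then $\Phi(\frac1r)=\frac1r$, so Proposition \ref{prop:late} applies with $n_0=n$. The state $(\emptyset,\ldots,\emptyset)$ gives $rx_n(\emptyset)\le n-t=ri$. That is, $\mu_{p_*}(\A)\le V_n(i)=\mu_{p_*}(\F_i)$.

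Let $p>p_*$. The ratio $\mu_p(\{A\})/\mu_{p_*}(\{A\})$ increases with $|A|$; let $\lambda$ be its value at $|A|=n-i$. Since $\F_i=\{A:|A|\ge n-i\}$,
$$
\mu_p(\A)-\mu_p(\F_i)\le\lambda\bigl(\mu_{p_*}(\A)-\mu_{p_*}(\F_i)\bigr)\le0 .
$$

(ii) We may take $\A$ increasing and then raise every $p_j$ to $p_*$. Adding dummy coordinates and using (i), we get $\mu_{p_*}(\A)\le\mu_{p_*}(\F_i)$ for all large $i$. By the central limit theorem, $\mu_{p_*}(\F_i)\to\frac12$. This proves both the bound and its sharpness.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se4}

By Theorem \ref{katona}, we may assume that $\varepsilon\le p<p_*$. Put $\gamma=p_*-p=q-\frac1r$. The positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $r$ and $\varepsilon$. We fix a sufficiently small $\theta>0$ and then take $t$ sufficiently large. No choice depends on $\gamma$.

Let $y_*$ be the solution of $\Phi(y_*)=\frac1r$. We have $\Phi(\frac1r)>\frac1r$, and $\Phi(y)\to0$ as $y\to0$, uniformly for $q\le1-\varepsilon$. So $c_0\le y_*<\frac1r$ for some $c_0=c_0(r,\varepsilon)>0$. Let $I=[c_0/2,1/2]$. Writing $\phi=\phi_s(y)$, we have
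\begin{equation}\label{derphi}
\partial_y\phi=s\,\frac{\phi(1-\phi)}{y(1-y)},\qquad\partial_s\phi=-\phi(1-\phi)\log\frac{q(1-y)}{py}.
\end{equation}
Thus, on $I$, we have $c\le\phi\le1-c$ and $\Phi'\asymp1$. If also $y<q$, then $-\partial_s\phi\asymp q-y$ and $\Phi(y)-y\asymp q-y$. It follows that $\frac1r-y_*\asymp\gamma$ and $q-y_*\asymp\gamma$. Put
$$
N=\frac{t}{1-ry_*}\asymp\frac t\gamma .
$$
Then $N\ge(1+c)t$, and $1/N\asymp\gamma/t$ is negligible compared with $\theta\gamma$. Moreover,
\begin{equation}\label{centre}
\frac{\ell-t}{r\ell}-y_*=\frac tr\Big(\frac1N-\frac1\ell\Big)\asymp\gamma\,\frac{\ell-N}{N}\qquad(N/2\le\ell\le2N).
\end{equation}

Among the integers congruent to $t$ modulo $r$, let $N_-$ be the largest one not exceeding $(1-\theta)N$, and let $N'$ be the smallest one that is at least $(1+\theta)N$. Put $N_+=\min\{n,N'\}$. For a suitable $C_0$, either hypothesis of the theorem gives $N_+\equiv t\pmod r$.

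By \eqref{centre}, Proposition \ref{prop:late} applies with
\begin{equation}\label{beta}
n_0=N_-,\qquad\beta\ge c\theta\gamma .
\end{equation}
If $n\le N_-$, it gives $\mu_p(\A)\le V_n(\frac{n-t}r)$, and we are done. So assume that $n>N_-$, and call $[N_-,N_+]$ the \textit{window}. Let $M$ be the largest $\mu_p(\F_i)$ with $t+ri$ in the window. For the rest of the section, suppose for a contradiction that
$$
\mu_p(\A)>M .
$$

We first sharpen \eqref{crude}.

\begin{lemma}\label{lem:asym}
For large $\ell$ and $y=x/\ell\in I$,
$$
\eta_\ell(x,\delta)=\int_\delta^1\Big(\phi_s(y)+\frac1\ell R(y,\log\ell,s)\Big)ds,
$$
where $R$ and its derivatives of order at most two in the first two variables are $O(1)$.
\end{lemma}

\begin{proof}
The formula in Lemma \ref{lem:V}(ii), and hence the differential equation \eqref{ode}, make sense for real $\ell$. That lemma and Stirling's expansion of $\psi$ and its derivatives give, for $|\tau|\le3$,
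$$
(\log v_{\ell-1})'(\ell y-\tau)=\log\frac{q(1-y)}{py}+\frac1\ell R_1(y,\log\ell,\tau),
$$
where $R_1$ and its derivatives of each fixed order are bounded. Integrating over $\eta\le\tau\le\eta+s$, we see that \eqref{ode} takes the form
$$
-\partial_s\eta=\phi_s(y)+\frac1\ell R_2(y,\log\ell,s,\eta),\qquad\eta|_{s=1}=0,
$$
where $R_2$ has the same property. Differentiate this equation once and twice in the parameters $(y,\log\ell)$. By Gronwall's inequality, the corresponding derivatives of $\eta$ are bounded. Substituting $\eta$ into $R_2$ gives $R$.
\end{proof}

For $\ell$ in the window, define
$$
m_\ell=V_\ell^{-1}(M),\qquad h_\ell=rm_\ell-(\ell-t),\qquad\Delta_\ell=h_\ell-h_{\ell-1}\quad(\ell>N_-).
$$
For a state at level $\ell$, put $u_\ell=\sum_jx_j-rm_\ell$. Its surplus is $S_\ell=u_\ell+h_\ell$. By the definition of $M$,
\begin{equation}\label{lattice}
h_\ell\ge0\quad\text{whenever }\ell\equiv t\pmod r,
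\end{equation}
with equality for at least one such $\ell$.

\begin{lemma}\label{lem:ref}
In the window, $m_\ell/\ell=y_*+O(\theta\gamma)$ and $\Delta_\ell=O(\theta\gamma)$. The sequence $\Delta_\ell$ is increasing, and $h_\ell\ge-C\gamma/N$.
\end{lemma}

\begin{proof}
Put $y_\ell=m_\ell/\ell$. At a level with $h_\ell=0$, we have $y_\ell=y_*+O(\theta\gamma)$ by \eqref{centre}. As long as $|y_\ell-y_*|\le\sqrt\theta\,\gamma$, the definition \eqref{defeta} gives $m_\ell-m_{\ell-1}=\eta_\ell(m_\ell,0)$, and Lemma \ref{lem:asym} gives
$$
(\ell-1)(y_\ell-y_{\ell-1})=\eta_\ell(m_\ell,0)-y_\ell=\Phi(y_\ell)-y_\ell+O(1/N)\asymp\gamma .
$$
Consecutive values of $m_\ell$ differ by at most $1$, by Lemma \ref{lem:V}(i), and the window has length $O(\theta N)$. Induction in both directions shows that $y_\ell=y_*+O(\theta\gamma)$ and $y_\ell-y_{\ell-1}\asymp\gamma/N$ throughout the window. Next,
$$
\Delta_\ell=r\eta_\ell(m_\ell,0)-1=r\bigl(\Phi(y_\ell)-\Phi(y_*)\bigr)+\frac r\ell\int_0^1R(y_\ell,\log\ell,s)\,ds .
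$$
So $\Delta_\ell=O(\theta\gamma)$. The last term changes by $O(N^{-2})$ from one level to the next, and hence $\Delta_\ell-\Delta_{\ell-1}\asymp\gamma/N$. Thus $h_\ell$ has second differences $O(\gamma/N)$. By \eqref{lattice}, it is nonnegative at every $r$th level, including both ends of the window. The lower bound on $h_\ell$ follows.
\end{proof}

Above the window we measure all radii on one fixed scale, and we weight the greedy rule in favour of the smaller radii.

\begin{lemma}[Entering the window]\label{lem:far}
There are a state at level $N_+$ and a number $D\ge0$ such that
$$
u_{N_+}>c\theta\gamma D\qquad\text{and}\qquad x_j\ge m_{N_+}-\min\{2D,\;CN/\sqrt t\}\quad\text{for all }j .
$$
\end{lemma}

\begin{proof}
If $n=N_+$, take $(\emptyset,\ldots,\emptyset)$ and $D=0$. Assume now that $n>N_+=N'$. Write $V=V_{N_+}$, $v=V'$ and $m=m_{N_+}$. For a state at a level $\ell>N_+$, put
$$
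z_j=V^{-1}(\alpha_\ell(Z_j)),\qquad z_j^0=V^{-1}(\alpha_{\ell-1}(Z_j)),\qquad z_j^1=V^{-1}(\alpha_{\ell-1}(Z_j+\ell)).
$$
Then $z_j^1\le z_j\le z_j^0$ and $V(z_j)=pV(z_j^0)+qV(z_j^1)$.

We claim that $d_j:=z_j^0-z_j^1\le1$. Let $\Lambda(\alpha)=V(\max\{V^{-1}(\alpha)-1,-1\})$. This function is convex by Lemma \ref{lem:V}(iii). Lemma \ref{lem:lip}(i) gives $\alpha_{N_+}(Z+\ell)\ge\Lambda(\alpha_{N_+}(Z))$ whenever $\ell\notin Z$. Averaging over the holes strictly between $N_+$ and $\ell$ and applying Jensen's inequality proves the claim.

Put $\kappa=\gamma/\sqrt t$ and $\chi(z)=(1-e^{-\kappa(z-m)})/\kappa$. At level $n$ we have $\sum_j\chi(z_j)>0$, because $\mu_p(\A)>M$. Suppose that this inequality holds at level $\ell$, and put
$$
\omega_j=\chi'(z_j),\qquad\zeta_j=1-\omega_j,\qquad d=\min_j\omega_jd_j,\qquad\sigma_j=d/\omega_j\le d_j .
$$
Then $\sum_j\zeta_j>0$ and $|\zeta_j|\le r$. Also $z_j\ge m-(\log r)/\kappa\ge m-CN/\sqrt t$. Add $\ell$ to a part $Z_J$ that attains the minimum $d$. Since $z_J^1>-1$, this gives a state. We show that $\sum_j\chi(z_j)$ increases by at least $c\theta\gamma d$. This is clear if $d=0$, so let $d>0$.

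For $0\le s\le d_j$, define $\xi(s)$ by $V(z_j)=pV(z_j+\xi)+qV(z_j+\xi-s)$. As in \eqref{ode}, the derivative $\xi'(s)$ has odds $qv(z_j+\xi-s)/(pv(z_j+\xi))$. Put $y_j=(z_j-1)/(N_++1)$. By Lemma \ref{lem:V}(iii), $(\log v)'\le\log\frac{q(1-y_j)}{py_j}$ to the right of $z_j-1$. Hence $\xi'(s)\ge\phi_s(y_j)$, and
\begin{equation}\label{drift}
\omega_j(z_j^0-z_j)\ge d\,F(\sigma_j,y_j),\qquad\text{where }F(\sigma,y)=\int_0^1\phi_{s\sigma}(y)\,ds .
\end{equation}

Let $y_0=(m-1)/(N_++1)$ and $\rho=1/(\kappa(N_++1))\asymp t^{-1/2}$. Since $z_j-m\ge\zeta_j/\kappa$, we have $y_j\ge y_0+\rho\zeta_j$. Lemma \ref{lem:ref} gives $q-y_0\asymp\gamma$. Therefore $F(\sigma,y_0)\ge\Phi(y_0)$, and by \eqref{derphi},
$$
\partial_yF(\sigma,y_0)=\sigma\bigl(\tfrac12+O(\gamma)\bigr),\qquad\partial_y^2F=O(\sigma)\ \text{ on }I .
$$
Monotonicity in $y$ and Taylor's formula give
$$
F(\sigma_j,y_j)\ge\Phi(y_0)+\tfrac12\rho\sigma_j\zeta_j-C\rho^2\sigma_j\zeta_j^2-C\rho\gamma .
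$$
Now $\sigma_j\zeta_j=d\zeta_j+\sigma_j\zeta_j^2$ and $\sum_j\zeta_j>0$. So the two middle terms have a nonnegative sum over $j$. By \eqref{lattice} and \eqref{centre}, $y_0\ge y_*+c\theta\gamma$. Thus $\sum_jF(\sigma_j,y_j)\ge1+c\theta\gamma$ for large $t$.

On $[z_j-1,z_j+1]$, the derivative $\chi'$ differs from $\omega_j$ by a factor of at most $e^\kappa$. By \eqref{drift}, the increase in $\sum_j\chi(z_j)$ is therefore at least
$$
e^{-\kappa}\sum_j\omega_j(z_j^0-z_j)-e^\kappa d\ge d\bigl(e^{-\kappa}(1+c\theta\gamma)-e^\kappa\bigr)\ge c'\theta\gamma d,
$$
where $c'=c/2$. Moreover, no single $\chi(z_j)$ decreases by more than $2d$.

Continue down to level $N_+$, where $z_j$ is the radius $x_j$, and let $D$ be the sum of the numbers $d$. The final state has $\sum_j\chi(x_j)>c'\theta\gamma D$ and $\chi(x_j)\ge-2D$. Since $\chi(x)\le x-m$, the lemma follows.
\end{proof}

Starting from this state, make greedy steps until all radii vanish. We call the step from level $\ell$ to level $\ell-1$ \textit{step $\ell$}, and denote its smallest drop by $\delta(\ell)$.

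By \eqref{move} and Lemma \ref{lem:far}, every radius in the window is at least $y_*N-O(\theta N)$. In particular, the process reaches level $N_-$. There the radii have sum at most $N_--t$, by \eqref{beta}. Using \eqref{move} again, we obtain
\begin{equation}\label{bulk}
x_j/\ell=y_*+O(\theta)\quad\text{for all $j$ and all $\ell$ in the window.}
\end{equation}

\begin{lemma}[One step in the window]\label{lem:step}
For $N_-<\ell\le N_+$, with $\delta=\delta(\ell)$ and $u_\ell^+=\max\{u_\ell,0\}$,
\begin{equation}\label{step}
u_{\ell-1}\ge u_\ell+\delta\Delta_\ell-\frac{C(1-\delta)u_\ell^+}{N}+c\gamma\delta(1-\delta)+c\sum_j(\delta_j-\delta).
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=\eta_\ell$, and let $\bar x$ be the mean of the radii. All estimates below are made in the range \eqref{bulk}. By \eqref{newS},
\begin{equation}\label{newu}
u_{\ell-1}=u_\ell+\Delta_\ell+1-\delta-\sum_j\eta(x_j,\delta_j).
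\end{equation}
We bound the last sum in four steps.

First, the integrand in Lemma \ref{lem:asym} is at least $c$. So $\eta(x_j,\delta_j)\le\eta(x_j,\delta)-c(\delta_j-\delta)$.

Second, \eqref{derphi} gives
$$
\partial_y^2\phi=-\frac{\partial_y\phi}{y(1-y)}\bigl((1-s)(1-2y)+2s(\phi-y)\bigr).
$$
Here $y\le\frac1r+O(\theta)$, so $1-2y\ge\frac14$ and $\phi-y\ge-C\theta(1-s)$. Thus $\partial_y^2\phi\le-cs(1-s)$. By Lemma \ref{lem:asym}, $\eta(\cdot,\delta)$ is concave if $\delta\le\frac12$, and $\partial_x^2\eta\le C(1-\delta)N^{-3}$ for every $\delta$. In both cases,
$$
\sum_j\eta(x_j,\delta)\le r\eta(\bar x,\delta)+C\delta(1-\delta)/N .
$$

Third, Lemma \ref{lem:asym} and \eqref{derphi} give
\begin{equation}\label{slope}
0\le\partial_x\eta(x,\delta)\le C(1-\delta)/N .
\end{equation}
Hence $r\eta(\bar x,\delta)\le r\eta(m_\ell,\delta)+C(1-\delta)u_\ell^+/N$.

Fourth, let $g(s)$ be the integrand in Lemma \ref{lem:asym} at $x=m_\ell$. Up to an error $O(1/N)$, it equals $\phi_s(m_\ell/\ell)$, which decreases in $s$ at rate at least $c\gamma$. Therefore
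$$
\eta(m_\ell,\delta)-(1-\delta)\eta(m_\ell,0)=\delta\int_\delta^1g-(1-\delta)\int_0^\delta g\le-c\gamma\delta(1-\delta).
$$
Finally, $r\eta(m_\ell,0)=1+\Delta_\ell$. Insert these bounds into \eqref{newu}. The term $C\delta(1-\delta)/N$ is absorbed because $1/N\asymp\gamma/t$.
\end{proof}

It remains to show that the process is too rigid to exist.

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1: every drop is almost $0$ or $1$.}
Let $\ell_0$ minimize $h_\ell$ in the window. By Lemma \ref{lem:ref}, $\Delta_\ell\ge0$ for $\ell>\ell_0$ and $\Delta_\ell\le0$ for $\ell\le\ell_0$. Put
$$
w_\ell=u_\ell\quad(\ell\ge\ell_0),\qquad w_\ell=u_\ell+h_\ell-h_{\ell_0}\quad(\ell\le\ell_0).
$$
Then $w_\ell\ge u_\ell$ and $w_{N_+}>0$. When \eqref{step} is rewritten in terms of $w$, the term $\delta\Delta_\ell$ becomes $-(1-\delta)\Delta_\ell$ for $\ell\le\ell_0$. So this term is always nonnegative. By induction, $w_\ell>0$ and
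$$
w_{\ell-1}\ge(1-C/N)w_\ell+c\gamma\delta(1-\delta)+c\sum_j(\delta_j-\delta).
$$
By \eqref{beta} and Lemma \ref{lem:ref}, $w_{N_-}=S_{N_-}-h_{\ell_0}\le C\gamma/N$. The product of the factors $1-C/N$ over the window is bounded below. Hence, at every level and step of the window,
\begin{equation}\label{small}
u_\ell\le\frac{C\gamma}N,\qquad\sum_j(\delta_j-\delta)\le\frac CN,\qquad\text{and also}\qquad\sum_{N_-<\ell\le N_+}\delta(\ell)(1-\delta(\ell))\le\frac CN .
\end{equation}
Lemma \ref{lem:far} now gives $D\le C/(\theta N)$. Since $w_{N_-}>0$, we have $S_{N_-}\ge-C\gamma/N$. Below the window the surplus never becomes positive, so Proposition \ref{prop:late} and \eqref{beta} give
\begin{equation}\label{late}
\sum_{\ell\le N_-}(1-\delta(\ell))\le\frac{C}{\theta N},
\end{equation}
where the sum is over the steps that are made.

\smallskip
\noindent\textit{Step 2: a large drop is followed by a large drop.}
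Suppose that $\ell-1>N_-$ and $\delta(\ell)>\frac12$. By \eqref{small}, $\delta(\ell)\ge1-C/N$. Let $Z$ be a part that does not receive $\ell$. Let $x=x_{\ell-1}(Z)$, and let $\delta'$ be the drop of $Z$ at step $\ell-1$. By \eqref{chain},
$$
x-\delta(\ell)\ge x_{\ell-1}(Z+\ell)\ge x_{\ell-2}(Z+(\ell-1))=x-\eta_{\ell-1}(x,\delta')-\delta'.
$$
Lemma \ref{lem:asym} gives $\eta_{\ell-1}(x,\delta')\le(1-c)(1-\delta')$. So $c(1-\delta')\le1-\delta(\ell)$, and $\delta'=1-O(1/N)$. By \eqref{small}, all drops at step $\ell-1$ are within $C/N$ of each other. Thus $\delta(\ell-1)>\frac12$.

Consequently there is a level $L$ in the window such that $\delta(\ell)\le\frac12$ for $L<\ell\le N_+$, and $\delta(\ell)>\frac12$ for $N_-<\ell\le L$.

\smallskip
\noindent\textit{Step 3: $L\not\equiv t\pmod r$.}
Recall that $\Delta_\ell=O(\theta\gamma)$ and that $\theta$ is small. For $\ell>L$ we have $\delta\Delta_\ell+c\gamma\delta(1-\delta)\ge0$. So \eqref{step} keeps $u_\ell$ positive, and $u_L>0$. For $N_-<\ell\le L$, the inequalities \eqref{step} and \eqref{small} give
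$$
S_{\ell-1}-S_\ell\ge(1-\delta)\bigl(c\gamma\delta-\Delta_\ell-C\gamma/N^2\bigr)\ge0 .
$$
Hence $u_L+h_L=S_L\le S_{N_-}\le0$. It follows that $h_L<0$, and \eqref{lattice} gives the claim.

\smallskip
\noindent\textit{Step 4: the radii at level $L$.}
By \eqref{slope}, the map $x\mapsto x-\eta_\ell(x,0)$ is increasing with slope at most $1$, and it sends $m_\ell$ to $m_{\ell-1}$. At step $\ell$, each radius $x_j$ becomes at least $x_j-\eta_\ell(x_j,0)-\delta(\ell)$. So $\max\{m_\ell-x_j,0\}$ grows by at most $\delta(\ell)$. By Lemma \ref{lem:far} and \eqref{small}, every radius at level $L$ satisfies
$$
x_j\ge m_L-2D-\sum_{L<\ell\le N_+}\delta(\ell)\ge m_L-\frac{C}{\theta N}.
$$
Since $u_L\le C/N$ and $-C/N\le h_L<0$, we conclude that
$$
x_j=\frac{L-t}r+O\Big(\frac1{\theta N}\Big)\qquad(1\le j\le r).
$$
On the other hand, \eqref{move} shows that step $\ell$ changes each radius by an integer, up to an error of at most $1-\delta(\ell)$. The final radii are zero. By \eqref{small} and \eqref{late}, every radius at level $L$ is therefore within $O(1/(\theta N))$ of an integer. By Step 3, the distance from $(L-t)/r$ to the integers is at least $1/r$. Since $N\ge t$ is large, this is a contradiction.

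Thus $\mu_p(\A)\le M$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{star}}\label{se5}

Here a single fixed scale suffices. Let
$$
U(z)=4^{-z}\bigl(1+z\log4+\tfrac12z^2\log^24\bigr)\qquad(z\ge0).
$$
This function decreases from $1$ to $0$, and $-U'(z)$ is a constant multiple of $z^24^{-z}$. Also, $U(1)<0.84$.

For $Z\subseteq[n]\setminus[t]$, put $f(Z)=0$ if $Z+t$ is admissible. Otherwise let $f(Z)-1$ be the least number of elements whose deletion makes $Z$ admissible. By (H1), $f(Z)\le f(Z+k)\le f(Z)+1$ for $k>t$.

\begin{lemma}\label{lem:fixed}
If $Z$ contains each element of $[n]\setminus[t]$ independently with probability $\frac1r$, then $\mathbb E\,U(f(Z))\le U(1)$.
\end{lemma}

\begin{proof}
We first show that every partition $(Z_1,\ldots,Z_r)$ of $[n]\setminus[t]$ has $\sum_jf(Z_j)\ge r$. Suppose not, and let $k$ parts have $f=0$. The other parts become admissible after at most $k-1$ deletions in total. By (H1), the deleted elements and the element $t$ can be added to distinct parts with $f=0$, keeping these parts admissible. The resulting union has $n-t+1$ elements, contrary to (H2).

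Now take $q=\frac1r$. For $t\le\ell\le n$ and $Z\subseteq[n]\setminus[\ell]$, define $z_\ell(Z)$ by $U(z_\ell(Z))=\mathbb E\,U(f(Y\cup Z))$, where $Y$ is a random subset of $[\ell]\setminus[t]$ of density $q$. The map $U(z)\mapsto U(z+1)$ is convex, since its derivative $(1+1/z)^2/4$ increases with $U(z)$. By Jensen's inequality,
$$
0\le z_{\ell-1}(Z+\ell)-z_{\ell-1}(Z)\le1\qquad(\ell>t).
$$

Suppose that $z_n(\emptyset)<1$. We assign the elements $n,n-1,\ldots,t+1$ to $r$ parts while keeping $\sum_jz_j<r$, where $z_j=z_\ell(Z_j)$. Give $\ell$ to a part for which the displayed difference is smallest, and call this difference $\delta$. It is enough to show that
$$
\sum_j\bigl(z_j-z_{\ell-1}(Z_j)\bigr)\ge\delta .
$$
We may assume that $\delta>0$, so that all $z_j>0$. For $0\le s\le\delta$, define $\xi_j(s)\ge0$ by $U(z_j)=pU(z_j-\xi_j)+qU(z_j-\xi_j+s)$. Then $z_j-z_{\ell-1}(Z_j)\ge\xi_j(\delta)$, and $\xi_j'(s)$ has odds
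$$
\frac{4^{-s}}{r-1}\Big(1+\frac{s}{z_j-\xi_j}\Big)^2\ge\frac{4^{-s}}{r-1}\Big(1+\frac s{z_j}\Big)^2 .
$$
The function $\log(1+s/z)$ is convex and decreasing in $z$, and the mean of the $z_j$ is less than $1$. So the geometric mean of these odds is at least $4^{-s}(1+s)^2/(r-1)$. This is at least $\frac1{r-1}$, because $1+s\ge2^s$ on $[0,1]$. Lemma \ref{lem:odds}(ii) gives $\sum_j\xi_j'(s)\ge1$, and hence $\sum_j\xi_j(\delta)\ge\delta$.

At level $t$ we obtain a partition with $\sum_jf(Z_j)<r$, which is impossible. Thus $z_n(\emptyset)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Raising $p_j$ to $p_{t+1}$ for all $j>t$ does not decrease the measure. For an increasing family and $\lambda\ge1$, replacing every $p_j$ by $p_j^{\lambda}$ turns a measure $\mu$ into at most $\mu^\lambda$. This standard fact \cite{BP75} follows by induction on $n$ from
$$
p^\lambda a^\lambda+(1-p^\lambda)b^\lambda\le(pa+(1-p)b)^\lambda\qquad(a\ge b\ge0).
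$$
It therefore suffices to treat the case in which $p_j=p_*$ for all $j>t$. In this case,
$$
P:=p_1\cdots p_t\ge p_*^t\ge\Big(1-\frac1{6t}\Big)^t\ge\Big(\frac{11}{12}\Big)^2>U(1).
$$

Condition on the set $Z$ of holes outside $[t]$. By (H1), the conditional measure of $\A$ is $P$ if $f(Z)=1$, and it is $0$ if $f(Z)\ge2$. Hence
$$
\mu_{\mathbf p}(\A)-P\le(1-P)\,\mathbb P(f=0)-P\,\mathbb P(f\ge2).
$$
Lemma \ref{lem:fixed} gives $(1-U(1))\,\mathbb P(f=0)\le U(1)\,\mathbb P(f\ge2)$. Since $P\ge U(1)$, we conclude that $\mu_{\mathbf p}(\A)\le P$.
\end{proof}

\end{document}
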